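\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\cS{{\mathcal S}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\gh{{\mathfrak h}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{Necessary and sufficient conditions for $\cS$-stability in Sasaki geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study all transverse holomorphic flows near the Reeb flow of a compact Sasaki manifold $(M,\cS)$. We prove that such a flow is transverse K\"ahler as soon as it is Riemannian, and that it is then Sasakian exactly when its Euler class has type $(1,1)$. In particular $h^{0,2}_B=0$ implies $\cS$-stability, whatever $b_1(M)$ may be. All nearby flows are Sasakian if and only if the polarization persists and there is no nonzero Hamiltonian holomorphic vector field. Persistence of the polarization alone characterizes $\cS$-stability when the basic Kuranishi space is reduced, and an example shows that reducedness cannot be omitted. Finally, we determine the $\cS$-stable structures with $c_1(\cD)_\R=0$ and show that a join of $\cS$-stable structures can be $\cS$-unstable.
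\end{abstract}

\maketitle

\section{Introduction}

A small deformation of a compact K\"ahler manifold is K\"ahler, but a small deformation of a projective manifold need not be projective. Sasakian structures behave like projective manifolds in this respect. Nozawa \cite{Noz14} found transverse K\"ahler deformations of Reeb flows that carry no Sasakian structure. He also proved that in a smooth family of transverse holomorphic flows, equipped with a smooth family of transverse metrics, the only obstruction is the $(0,2)$ part of the basic Euler class. Boyer, Huang and T{\o}nnesen-Friedman then asked for a description of the stable Sasakian structures \cite[Question 1.1]{BHT21}. Their main theorem gives stability when $b_1(M)=0$ and $h^{0,2}_B=0$.

The aim of this paper is to replace that sufficient condition by conditions that are also necessary. Throughout, $M$ is closed and connected of dimension $2n+1$, and $\cS=(\xi,\eta,\Phi,g)$ is a Sasakian structure with contact bundle $\cD$ and Reeb foliation $\cF_\xi$. We regard a transverse holomorphic flow as a subbundle $E\subset T_\C M$ and use the $C^\infty$ topology on subbundles. The Reeb flow is $E_0=\C\xi\oplus\cD^{0,1}$.

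\begin{definition}
We call $\cS$ {\bf $\cS$-stable} if every transverse K\"ahler flow in some neighborhood of $E_0$ is Sasakian. We call it {\bf strongly $\cS$-stable} if every transverse holomorphic flow in some neighborhood of $E_0$ is Sasakian.
\end{definition}

The first notion is that of the introduction of \cite{BHT21}, and the second is that of Definition 3.4 there. They must be distinguished, since the Hopf flow on a sphere has non-Riemannian deformations \cite{Hae85}. We treat both. Our first result describes a neighborhood of an arbitrary Reeb flow.

\begin{theorem}\label{local}
For every $(M,\cS)$ there is a neighborhood of $E_0$ in which every transverse holomorphic flow $E$ has the following properties.
\begin{enumerate}
\item For $p=1,2$ the closed basic holomorphic $p$-forms of $E$ form a space of dimension $h^{p,0}_B(\cS)$.
\item If $E$ is Riemannian, then it is isometric and transverse K\"ahler.
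\item $E$ is Sasakian if and only if it is Riemannian and its basic Euler class has type $(1,1)$.
\end{enumerate}
\end{theorem}

This removes the Betti number hypothesis from \cite[Theorem 1.2]{BHT21}.

\begin{corollary}\label{h02}
If $h^{0,2}_B(\cS)=0$, then every Riemannian transverse holomorphic flow near $E_0$ is Sasakian. In particular $\cS$ is $\cS$-stable.
\end{corollary}

When the smooth foliation is kept fixed, the K\"ahler property in (2) is due to El Kacimi Alaoui and Gmira \cite{EG97}; see also \cite{Raz21}. For smooth families with smoothly varying transverse metrics, isometricity and (3) are due to Nozawa, and in that setting $h^{0,2}_B=0$ is known to suffice (cf.\ \cite[Remark 2.1]{Kas26}). In Theorem \ref{local} there is no family, and the transverse metric of $E$ is unrelated to that of $\cS$. Remark \ref{nofamily} shows that this is a real difference.

To state our main criterion we need three objects. First, we say that {\bf the polarization persists} if $[d\eta]_B$ has type $(1,1)$ for all transverse complex structures on the \emph{fixed} foliation $\cF_\xi$ that are close to the given one. Second, $K_B$ denotes the Kuranishi space of these structures \cite{EN89}, which we call the basic Kuranishi space. Third, $\gh(\cS)$ denotes the space of holomorphic vector fields on the cone $C(M)$ that commute with $r\partial_r$, modulo the span of $r\partial_r$ and $\xi$. Its elements are the transverse Hamiltonian holomorphic vector fields.

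If $\cS$ is quasiregular with quotient the polarized orbifold $(X,L)$, these objects are classical. The space $K_B$ is the Kuranishi space of $X$, persistence means that $c_1(L)$ stays of type $(1,1)$ on it, and $\gh(\cS)$ consists of the holomorphic vector fields of $X$ that lift to $L$.

\begin{theorem}\label{main}
Let $(M,\cS)$ be any compact Sasaki manifold.
\begin{enumerate}
\item $\cS$ is strongly $\cS$-stable if and only if the polarization persists and $\gh(\cS)=0$.
\item If $\cS$ is $\cS$-stable, then the polarization persists. The converse holds if $K_B$ is reduced or $\gh(\cS)=0$.
\end{enumerate}
\end{theorem}

Part (1) answers the question of \cite{BHT21} completely for the strong notion. For the weak notion one would like the converse in (2) to hold unconditionally. It does not, so in the remaining cases our only criterion is the one given by Theorem \ref{local}(3).

\begin{theorem}\label{example}
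There is an $\cS$-unstable regular Sasaki manifold of dimension $11$ whose polarization persists.
\end{theorem}

The second main theorem of \cite{BHT21} says that transverse holonomy equal to $Sp(n/2)$, together with $b_1(M)=0$, forces instability. We extend this, and obtain a classification which covers all $\eta$-Einstein structures.

\begin{theorem}\label{holonomy}
\begin{enumerate}
\item If the transverse holonomy group of $\cS$ fixes a nonzero $(2,0)$-form, then $\cS$ is $\cS$-unstable.
\item Suppose that $c_1(\cD)_\R=0$. Then $\cS$ is $\cS$-unstable if and only if it is null and $h^{0,2}_B(\cS)\neq0$.
\end{enumerate}
\end{theorem}

Thus the Sasakian structures over Kummer surfaces and over symplectic quotients of K3 surfaces, left open in \cite[Remark 1.7]{BHT21}, are $\cS$-unstable. We also settle a question raised in Section 4.4 of that paper.

\begin{corollary}\label{join}
The join of two $\cS$-stable Sasaki manifolds can be $\cS$-unstable.
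\end{corollary}

Several of our tools have a history. Building a complex structure on $M\times\R$ from a closed form along $E$ goes back to Haefliger and Sundararaman \cite{HS85}, and is central to the work of Brunella and Ghys in dimension three \cite{Bru96,Ghy96}. The openness of plurisubharmonic potentials was used by Ornea and Verbitsky \cite{OV10}, and averaging over a torus is familiar in Vaisman geometry, see \cite{Ist18}. Deformations of Seifert fibrations were studied in \cite{GHS83}, and those of the full Sasakian structure in \cite{MN15}. The main new ingredient is Proposition \ref{key}. It shows that for every nearby flow, Riemannian or not, the obstruction to such a complexification is the conjugate of a closed holomorphic $2$-form.

\section{Transverse Holomorphic Flows and Their Cones}

\subsection{Flows and their complexes}
A {\bf transverse holomorphic flow} is an involutive subbundle $E\subset T_\C M$ of rank $n+1$ with $E+\bar E=T_\C M$. Locally it is spanned by $\partial_x,\partial_{\bar z_1},\dots,\partial_{\bar z_n}$ in coordinates $(x,z)\in\R\times\C^n$. The real vectors of $E$ are tangent to a one dimensional foliation $\cF$, whose normal bundle has a complex structure $J$. We only consider $E$ near $E_0$, and $\zeta$ always denotes a real generator of $\cF$ with $\eta(\zeta)>0$.

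The flow is {\bf Riemannian} if it has an invariant transverse metric $g^T$. It is {\bf isometric} if in addition there is a real $1$-form $\theta$ with $\theta(\zeta)>0$ and $d\theta$ basic. Then $\zeta/\theta(\zeta)$ is a Killing field of $g^T+\theta\otimes\theta$, so the closure of its flow is a torus which preserves $E$ and $\theta$. The {\bf basic Euler class} $[d\theta]_B$ is independent of $\theta$ up to a nonzero factor \cite{Sar85}. The flow is {\bf Sasakian} exactly when $\theta$ can be chosen so that $d\theta$ is a transverse K\"ahler form \cite[Lemma 2.6]{BHT21}. For isometric transverse K\"ahler flows, basic forms satisfy the Hodge decomposition, the $\partial\bar\partial$-lemma and the hard Lefschetz theorem \cite{ElK90}. We put $\omega=d\eta$.

Let $E^\perp\subset T^*_\C M$ be the annihilator of $E$, and let $F^p(E)$ be the ideal of forms generated by $\Lambda^pE^\perp$. Then
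\[
F^p\wedge F^q\subset F^{p+q},\qquad F^{n+1}=0,\qquad dF^p\subset F^p,
\]
and only the last property uses involutivity. The quotient of the de Rham complex by $F^1$ is $A^\bullet(E)=C^\infty(\Lambda^\bullet E^*)$, with differential $d_E$. A nonzero real covector has nonzero restriction to $E$, so the symbol sequence is exact on each quotient $F^p/F^{p+1}$. Hence $A^\bullet(E)$ and all the $F^p(E)$ are elliptic complexes. We write $Z^p(E)$ for the space of closed $p$-forms in $F^p(E)$. These are the closed basic holomorphic $p$-forms. They are killed by $i_\zeta$, and $\dim Z^p(E_0)=h^{p,0}_B(\cS)$.

A subbundle near $E_0$ is the graph of a map $\mu:E_0\to\cD^{1,0}$. Extend $\mu$ by zero on $\cD^{1,0}$. The automorphism $1+\mu$ of $T_\C M$ then transports the complexes of $E$ to the bundles of $E_0$. When necessary, we extend elements of $A^\bullet(E)$ to forms on $M$ by requiring that their contractions with $\cD^{1,0}$ vanish.

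Since the topology is metrizable, we may argue with sequences $E_j\to E_0$. Limits are in $C^\infty$ unless otherwise stated. We write $\|\cdot\|$ for the $L^2$ norm of $g$ and $\|\cdot\|_k$ for the Sobolev norms.

\subsection{The almost complex cone}

\begin{definition}
An {\bf admissible pair} for $E$ consists of $\beta\in A^1(E)$ and $\tau\in Z^2(E)$ such that $\re\beta(\zeta)>0$ and $d_E\beta=\bar\tau|_E$.
\end{definition}

The flow of $\zeta$ preserves $E$. As $i_\zeta\bar\tau=0$, an admissible pair satisfies
\begin{equation}\label{cartan}
L_\zeta\beta=d_Eb,\qquad\text{where } b=\beta(\zeta).
\end{equation}
On $C(M)=M\times\R$, with coordinate $s=\log r$, define a translation invariant almost complex structure $I_\beta$ by
\[
T^{0,1}=\{v-i\beta(v)\partial_s: v\in E\}.
\]
Its $(1,0)$-forms are spanned by $E^\perp$ and $ds+i\beta$. It is integrable exactly when $d_E\beta=0$. If $\zeta$ is normalized by $\re b=1$, then
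\begin{equation}\label{W}
W:=I_\beta\partial_s=\zeta+(\im b)\,\partial_s .
\end{equation}
The field $W$ commutes with $\partial_s$ and preserves $E^\perp$. By \eqref{cartan} we have $L_W(ds+i\beta)\equiv d\im b+i\,db=0$ modulo $E^\perp$. Hence $W$ preserves $I_\beta$.

For an almost complex structure $I$ put $d^cf=-df\circ I$, and call $f$ strictly plurisubharmonic if $dd^cf(X,IX)>0$ for all $X\ne0$. The pair $(\eta,0)$ for $E_0$ gives the complex structure $I_\eta$ of the K\"ahler cone. There $dd^ce^s=e^s(ds\wedge\eta+\omega)$, so $e^s$ is strictly plurisubharmonic. By translation invariance and the compactness of $M$, it remains so for $I_\beta$ whenever $(E,\beta)$ is near $(E_0,\eta)$.

\subsection{Riemannian flows}

\begin{lemma}\label{taut}
A Riemannian transverse holomorphic flow with an admissible pair is isometric.
\end{lemma}

\begin{proof}
By a theorem of Dom\'{\i}nguez \cite{Dom98}, every Riemannian foliation on a closed manifold has a bundle-like metric with basic mean curvature form. Let $\zeta$ be the unit generator for such a metric, $\chi$ its dual form and $\varphi_t$ its flow. Then $\kappa=L_\zeta\chi$ is basic, so $\varphi_t^*\chi=\chi+t\kappa$, and $\varphi_t$ preserves the volume form. Forms killed by $i_\zeta$ have uniformly bounded pullbacks under $\varphi_t$. Applied to $d\chi-\chi\wedge\kappa$, whose pullback is $d\chi-\chi\wedge\kappa+t\,d\kappa$, this gives $d\kappa=0$.

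Put $b_t=\frac1t\int_0^t\varphi_u^*b\,du$. Integrating \eqref{cartan}, and applying the same remark to $\beta-b\chi|_E$, we obtain
\[
d_Eb_t=\tfrac1t(\varphi_t^*\beta-\beta)=(\varphi_t^*b)\,\kappa|_E+O(1/t).
\]
By the mean ergodic theorem $b_t$ has an $L^2$ limit $b_\infty$, and $\re b_\infty\geq\min\re b>0$. Average the displayed equation over $t\in[T,2T]$ and let $T\to\infty$. This gives $d_Eb_\infty=b_\infty\kappa|_E$ in the sense of distributions.

So where $\kappa=dk$, the function $e^{-k}b_\infty$ is a holomorphic function of $z$ alone. Hence $b_\infty$ is smooth and basic, and $\arg b_\infty$ is globally defined and transversely pluriharmonic. By the maximum principle it is constant. Thus $e^{-k}b_\infty$ is locally constant, that is, $\kappa=d\log|b_\infty|$. The form $\theta=|b_\infty|\chi$ now satisfies $i_\zeta d\theta=0$.
\end{proof}

\begin{proposition}\label{average}
Let $E_j\to E_0$ be Riemannian flows with admissible pairs $(\beta_j,\tau_j)$, where $\beta_j\to\eta$. Then the following holds for large $j$, with the index omitted. There are a constant $c$ with $|c|=1$ and $\re c>0$, a real $1$-form $\theta$ with $\theta(\zeta)>0$, a real function $u$ and a transverse K\"ahler form $\omega'$ such that
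\begin{equation}\label{normal}
c\beta=\theta|_E+i\,d_Eu,\qquad d\theta=\omega'+c\bar\tau+\bar c\tau .
\end{equation}
Moreover, the following are equivalent: $E$ is Sasakian; its Euler class has type $(1,1)$; $\tau=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{taut} we may choose $\zeta$ so that its flow is dense in a torus preserving $E$. Let $\beta^{\rm av}$ be the average of $\beta$ over this torus. Each $\varphi_t^*\beta-\beta$ is $d_E$-exact by \eqref{cartan}, and $d_E$ has closed range by ellipticity. So $\beta=\beta^{\rm av}+d_Ef$ for a complex function $f$. Averaging \eqref{cartan} shows that $\beta^{\rm av}(\zeta)$ is transversely holomorphic, hence constant. Choose $c$ of modulus one with $c\beta^{\rm av}(\zeta)>0$.

We have $|\arg c|\le\max|\arg\beta(\zeta)|$. The right side does not depend on the choice of $\zeta$, and it tends to $0$ as $j\to\infty$. Thus $c_j\beta_j\to\eta$. For large $j$ it follows that $\re c\beta(\zeta)>0$ and that $e^s$ is strictly plurisubharmonic for $I_{c\beta}$.

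A linear form on $E$ that is real on $\zeta$ is the restriction of a unique real covector. Apply this to $c\beta^{\rm av}$ and add $d\re(cf)$ to the result. We obtain $c\beta=\theta_1|_E+i\,d_Eu_1$, with $\theta_1$ and $u_1$ real and $\theta_1(\zeta)=\re c\beta(\zeta)>0$. The real closed form
\[
\omega_1=d\theta_1-c\bar\tau-\bar c\tau
\]
vanishes on $E$ and hence on $\bar E$. So it is basic of type $(1,1)$. In particular $d\theta_1$ is basic, and the flow of $\zeta/\theta_1(\zeta)$ is dense in a torus that preserves $I_{\theta_1}$ and $s$.

Modulo $E^\perp$ we have $ds+ic\beta=d(s-u_1)+i\theta_1$. Thus $(x,s)\mapsto(x,s-u_1(x))$ carries $I_{c\beta}$ to $I_{\theta_1}$, and $e^{s+u_1}$ is strictly plurisubharmonic for $I_{\theta_1}$. So is its average over the last torus, which has the form $e^{s+v}$ with $v$ basic. Put $\theta=\theta_1+d^cv=d^c(s+v)$. Then
\[
dd^ce^{s+v}=e^{s+v}\bigl(d(s+v)\wedge\theta+d\theta\bigr).
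\]
The complex subbundle $\ker d(s+v)\cap\ker\theta$ projects isomorphically onto $(TM/T\cF,J)$. Hence $d\theta(X,JX)>0$ for all normal vectors $X\neq0$. The forms $\tau$ and $\bar\tau$ vanish on $(X,JX)$, so $\omega'=\omega_1+dd^cv$ is a transverse K\"ahler form. Since $d^cv|_E=i\,d_Ev$, Equation \eqref{normal} holds with $u=u_1-v$.

If $\tau=0$, then $d\theta=\omega'$ and $E$ is Sasakian. A Sasakian flow has Euler class of type $(1,1)$. Finally, the $(2,0)$ part of $[d\theta]_B$ is $\bar c[\tau]_B$, which by Hodge theory vanishes only if $\tau=0$.
\end{proof}

\section{Deformation Theory of the Reeb Flow}

We now construct admissible pairs for all flows near $E_0$. Let $\T$ be the torus obtained by closing the flow of $\xi$.

\subsection{Harmonic forms on the central fiber}
Contraction with $\xi$ acts on the complexes $A^\bullet(E_0)$ and $F^p(E_0)$. By Cartan's formula $\T$ acts trivially on their cohomology, so their harmonic forms are $\T$-invariant. Recall that an invariant form is uniquely $\lambda_1+\eta\wedge\lambda_2$ with $\lambda_1,\lambda_2$ basic.

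\begin{lemma}\label{harm}
\begin{enumerate}
\item The harmonic elements of $A^2(E_0)$ are the forms $\bar\sigma+\eta\wedge\bar\alpha$ with $\sigma\in Z^2(E_0)$ and $\alpha\in Z^1(E_0)$.
\item Let $p\in\{1,2\}$, and let $\psi$ be a $(p+1)$-form that is harmonic for the complex $F^p(E_0)$ and exact on $M$. Then $\psi=\omega\wedge\alpha$ with $\alpha\in Z^{p-1}(E_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega|_{E_0}=0$, the invariant part of $A^\bullet(E_0)$ is the orthogonal sum of the basic Dolbeault complex and its product with $\eta$. This gives (1).

In (2) we may assume $p\le n$. Write $\psi=d(\lambda_1+\eta\wedge\lambda_2)$ with $\lambda_1,\lambda_2$ basic. Then $d\lambda_2$ and $d\lambda_1+\omega\wedge\lambda_2$ both lie in $F^p$. The first is an exact basic $(p,0)$-form, so it vanishes. If $p=1$, then $\lambda_2$ is a constant $\alpha$. If $p=2$, multiplication by $\omega$ is injective on $H^1_B$, so $\lambda_2$ is cohomologous to some $\alpha\in Z^1(E_0)$. In both cases $\psi-\omega\wedge\alpha$ lies in $F^p$ and is exact in the basic complex. By basic Hodge theory it equals $d\gamma$ for a basic $(p,0)$-form $\gamma$. Both $\psi$ and the basic harmonic form $\omega\wedge\alpha$ are orthogonal to $d\gamma$, so $d\gamma=0$.
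\end{proof}

Let $E_j\to E_0$ be transverse holomorphic flows. Let $D_j,D_j'$ be two consecutive differentials in $A^\bullet(E_j)$ or in $F^p(E_j)$, transported to the bundles of $E_0$. Put $Q=D_0^*G$, where $G$ is the Green operator of the central complex. Then $P=D_0Q$ is the orthogonal projection onto the image of $D_0$.

\begin{lemma}\label{perturb}
\begin{enumerate}
\item For large $j$ the formula
\begin{equation}\label{ext}
u\longmapsto u_j=\bigl(1+Q(D_j-D_0)\bigr)^{-1}u
\end{equation}
defines a bijection of the space of smooth sections, and these maps tend to the identity in every Sobolev operator norm. We have $PD_ju_j=D_0u$. Every element of $\ker D_j$ is $u_j$ for some $u\in\ker D_0$.
\item If $\|w_j\|\le1$, $Pw_j=0$ and $\|D_j'w_j\|\to0$, then a subsequence of $w_j$ converges in $L^2$ to a harmonic form. If $D_j'w_j=0$, the convergence is in $C^\infty$.
\end{enumerate}
\end{lemma}

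\begin{proof}
The operator $Q(D_j-D_0)$ is pseudodifferential of order zero. Its principal symbol and its Sobolev operator norms tend to zero. So $1+Q(D_j-D_0)$ is elliptic and invertible for large $j$. Applying $D_0$ to $u=u_j+Q(D_j-D_0)u_j$ gives $D_0u=PD_ju_j$, and (1) follows.

In (2) we have $D_0^*w_j=0$. For each $k$ the elliptic estimate
\[
\|w\|_{k+1}\le C_k\bigl(\|D_0^*w\|_k+\|D_j'w\|_k+\|w\|\bigr)
\]
holds uniformly for large $j$. Now apply Rellich's lemma.
\end{proof}

\subsection{The obstruction form}
For $\alpha\in Z^p(E_0)$, let $\alpha_j\in F^p(E_j)$ be the $p$-form given by \eqref{ext} for the complex $F^p$.

\begin{proposition}\label{key}
Let $E_j\to E_0$ be any transverse holomorphic flows. For large $j$ and $p=1,2$, the map $\alpha\mapsto\alpha_j$ is an isomorphism $Z^p(E_0)\to Z^p(E_j)$. Moreover, for large $j$ there are admissible pairs $(\beta_j,\tau_j)$ for $E_j$ with $\beta_j\to\eta$.
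\end{proposition}

\begin{proof}
By Lemma \ref{perturb}(1), the first assertion amounts to $d\alpha_j=0$. We pass to subsequences freely.

\emph{Step 1: one-forms.} Let $\alpha\in Z^1(E_0)$ and suppose that $d\alpha_j\ne0$ for infinitely many $j$. By Lemma \ref{perturb}, the forms $\psi_j=d\alpha_j/\|d\alpha_j\|$ converge to a nonzero harmonic form, which is exact on $M$. By Lemma \ref{harm} the limit is $k\omega$ with $k\ne0$. So $\psi_j=d\lambda_j$ with $\lambda_j\to k\eta$. Now $\alpha_j\wedge\psi_j^n\in F^{n+1}(E_j)=0$, and Stokes' theorem gives
\[
0=\frac1{\|d\alpha_j\|}\int_M\alpha_j\wedge\psi_j^n=\int_M\lambda_j\wedge\psi_j^n\longrightarrow k^{n+1}\int_M\eta\wedge\omega^n\neq0 .
\]
This contradiction settles the case $p=1$.

\emph{Step 2: an approximate pair.} Apply Lemma \ref{perturb} to $d_{E_j}:A^1\to A^2$. For $\sigma\in Z^2(E_0)$ put
\[
\beta_j(\sigma)=\bigl(\eta+Q(\overline{\sigma_j}|_{E_j})\bigr)_j,\qquad
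\rho_j(\sigma)=d_{E_j}\beta_j(\sigma)-\overline{\sigma_j}|_{E_j}.
\]
Then $P\rho_j(\sigma)=0$, $\beta_j(\sigma)\to\eta$ and $\rho_j(\sigma)\to-\bar\sigma$. These expressions are real affine functions of $\sigma$. So there are $\sigma^{(j)}\to0$ for which $\rho_j(\sigma^{(j)})$ is orthogonal to $\overline{Z^2(E_0)}$. Put $\beta_j=\beta_j(\sigma^{(j)})$, $\rho_j=\rho_j(\sigma^{(j)})$ and $\tau_j=(\sigma^{(j)})_j$.

Fix a basis $\{\sigma^a\}$ of $Z^2(E_0)$ and measure the total error by
\[
m_j=\|\rho_j\|+\sum_a\|d\sigma^a_j\| .
\]
It remains to show that $m_j=0$ for large $j$. Suppose not. Since $\sigma^{(j)}\to0$, we have $\|d\tau_j\|=o(m_j)$, and therefore $\|d_{E_j}\rho_j\|=o(m_j)$. Lemmas \ref{perturb} and \ref{harm} give $L^2$ limits
\begin{equation}\label{limits}
\rho_j/m_j\to\eta\wedge\bar\alpha,\qquad d\sigma_j^a/m_j\to\omega\wedge\alpha^a,
\end{equation}
where $\alpha,\alpha^a\in Z^1(E_0)$ are not all zero. By Step 1 their extensions $\alpha_j,\alpha_j^a$ are closed.

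\emph{Step 3: the limits vanish.} Put $\Omega_j=d\beta_j-\bar\tau_j$. Then $\Omega_j\to\omega$, $\rho_j\to0$ and $\Omega_j-\rho_j\in F^1(E_j)$. For $k\geq1$ we have
\begin{equation}\label{power}
\Omega_j^k=(-\bar\tau_j)^k+d\beta_j\wedge R_{j,k},\qquad R_{j,k}=\sum_{l=0}^{k-1}\Omega_j^l\wedge(-\bar\tau_j)^{k-1-l},
\end{equation}
with $R_{j,k}\to\omega^{k-1}$ and $\|dR_{j,k}\|=o(m_j)$.

The form $\alpha_j\wedge\bar\tau_j^n$ has top degree and is killed by $i_\zeta$, so it vanishes. By \eqref{power} and Stokes' theorem, $\int_M\alpha_j\wedge\Omega_j^n=o(m_j)$. Since $F^{n+1}=0$, it follows that
\[
0=\int_M\alpha_j\wedge(\Omega_j-\rho_j)^n=-n\,m_j\int_M\alpha\wedge\eta\wedge\bar\alpha\wedge\omega^{n-1}+o(m_j).
\]
The last integral is a nonzero multiple of $\|\alpha\|^2$. Hence $\alpha=0$, that is, $\|\rho_j\|=o(m_j)$.

If $n=1$ there are no $\sigma^a$, so assume $n\ge2$. The form $\sigma_j^a\wedge\overline{\alpha_j^a}\wedge\bar\tau_j^{n-1}$ vanishes for the same reason as before. Using $F^{n+1}=0$, then $\|\rho_j\|=o(m_j)$ and \eqref{power}, and finally Stokes' theorem and \eqref{limits}, we find
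\begin{align*}
0&=\int_M\sigma_j^a\wedge\overline{\alpha_j^a}\wedge(\Omega_j-\rho_j)^{n-1}\\
&=\int_M\sigma_j^a\wedge\overline{\alpha_j^a}\wedge d\beta_j\wedge R_{j,n-1}+o(m_j)\\
&=m_j\int_M\omega\wedge\alpha^a\wedge\overline{\alpha^a}\wedge\eta\wedge\omega^{n-2}+o(m_j).
\end{align*}
So every $\alpha^a$ vanishes as well, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{local} and Corollary \ref{h02}}
Let $E_j\to E_0$. For large $j$, Proposition \ref{key} gives assertion (1) and provides admissible pairs. Lemma \ref{taut} and Proposition \ref{average} then give (2) and (3). If $h^{0,2}_B=0$, then $Z^2(E_j)=0$ and so $\tau_j=0$. This proves the corollary. \qed

\begin{remark}\label{nofamily}
The Sasakian structures obtained in this way cannot always be chosen close to $\cS$. On a curve of genus at least two take a holomorphic $1$-form $\alpha\ne0$. Let $V_t$ be the trivial bundle of rank two with the operator $\bar\partial+\left(\begin{smallmatrix}t&1\\0&-t\end{smallmatrix}\right)\bar\alpha$. It splits for $t\neq0$, so the Reeb flow of a regular structure $\cS$ over $\PP(V_0)$ is a limit of irregular Sasakian flows. But ${\rm Aut}^0\,\PP(V_0)=(\C,+)$ contains no circle, so ${\rm Aut}(\cS)$ has dimension one. By semicontinuity of this dimension, no Sasakian structure close to $\cS$ is irregular.
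\end{remark}

\section{The Polarization and $\cS$-Stability}

A transverse complex structure on $\cF_\xi$ defines an isometric flow with Euler class $[\omega]_B$. By Theorem \ref{local}, such a flow near $E_0$ is transverse K\"ahler, and it is Sasakian exactly when $[\omega]_B$ has type $(1,1)$. So $\cS$-stability implies that the polarization persists. For the rest of Theorem \ref{main} we must understand the deformations that move the foliation.

\subsection{Hamiltonian holomorphic vector fields}
We identify holomorphic vector fields with real ones, multiplication by $i$ being given by $I_\eta$.

\begin{proposition}\label{nonriem}
If $\gh(\cS)\ne0$, then $E_0$ is a limit of non-Riemannian transverse holomorphic flows.
\end{proposition}

\begin{proof}
Let $Y\notin\C\partial_s$ be a holomorphic field on $C(M)$ commuting with $\partial_s$. The algebra $\mathfrak a=\C\partial_s\oplus\C Y$ is Abelian, and its elements are complete because they are translation invariant. Let $\mathfrak k\subset\mathfrak a$ consist of the fields whose flow keeps each compact set inside a compact set. As the flows commute, $\mathfrak k$ is a real subspace. If $Z$ and $iZ$ both lie in $\mathfrak k$, then $e^s$ restricts to a bounded subharmonic function on every complex orbit $\C\to C(M)$ of $Z$. This function is constant, and strict plurisubharmonicity forces $Z=0$. Hence $\dim_\R\mathfrak k\le2$, and the image of $\mathfrak k\setminus0$ in $\PP(\mathfrak a)=\C\PP^1$ lies in a circle. We can therefore choose $t_j\to0$ so that $Y_j=\partial_s+t_jY$ satisfies $\C Y_j\cap\mathfrak k=0$.

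For large $j$ we have $ds(Y_j)>\frac12$, so $(x,s)\mapsto\exp(sY_j)(x,0)$ is a diffeomorphism of $C(M)$. The pullbacks of $I_\eta$ under these maps are integrable and translation invariant, and they tend to $I_\eta$. Projecting their $(0,1)$ bundles to $M$, we see that they have the form $I_{\beta_j}$ for flows $E_j\to E_0$ and admissible pairs $(\beta_j,0)$ with $\beta_j\to\eta$. In these coordinates $\C Y_j$ is the real span of $\partial_s$ and the field $W$ of \eqref{W}.

Suppose that $E_j$ is Riemannian for infinitely many $j$. For a large such $j$ write $c=c_1+ic_2$ in \eqref{normal}. Evaluating on $\zeta$ gives $\zeta u=c_2+c_1\im b$. Hence the field
\[
c_1W+c_2\partial_s=c_1\zeta+(\zeta u)\partial_s
\]
annihilates the proper function $c_1s-u$. It is thus a nonzero element of $\C Y_j\cap\mathfrak k$, a contradiction.
\end{proof}

\begin{proposition}\label{periodic}
Suppose that $\gh(\cS)=0$ and $E_j\to E_0$. After applying diffeomorphisms that tend to the identity, the underlying foliation of $E_j$ is $\cF_\xi$ for large $j$.
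\end{proposition}

\begin{proof}
The Lie algebra of $\T$ modulo $\R\xi$ embeds in $\gh(\cS)$. So the flow of $\xi$ is periodic, say of period $\ell$. Take the pairs of Proposition \ref{key}, and put $I_j=I_{\beta_j}$ and $W_j=I_j\partial_s$, so that $W_j\to\xi$. Fix $x_0\in C(M)$ and a small submanifold $S\ni x_0$ of codimension two that is transverse to the span of $\xi$ and $\partial_s$. By transversality there are $(k_j,l_j)\to(\ell,0)$ such that
\[
f_j=\exp(k_jW_j+l_j\partial_s)
\]
maps $x_0$ into $S$. The maps $f_j$ preserve $I_j$, commute with translations and tend to the identity.

We claim that $f_j$ is the identity for large $j$. If not, let $\epsilon_j>0$ be its maximal displacement in the product metric. In a chart the functions $y_j=(f_j-{\rm id})/\epsilon_j$ are bounded and satisfy
\[
dy_j\circ I_j(x)-I_j(f_j(x))\circ dy_j=\Bigl(\int_0^1(DI_j)(x+t\epsilon_jy_j(x))\,dt\Bigr)y_j .
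\]
Regard this as a linear system for $y_j$. Its coefficients converge smoothly to those of the system $L_yI_\eta=0$, which has injective symbol. By interior estimates a subsequence converges smoothly, and the limits in the various charts define a translation invariant holomorphic field $Y$ with $\max|Y|=1$. Moreover $Y(x_0)$ is tangent to $S$, so $Y\notin\C\partial_s$. This contradicts $\gh(\cS)=0$.

The projection of $(k_j/\ell)W_j$ to $M$ therefore generates the foliation of $E_j$, has period $\ell$ and tends to $\xi$. The center of mass construction of Grove and Karcher \cite{GK73} conjugates these circle actions to that of $\xi$ by diffeomorphisms tending to the identity.
\end{proof}

Together with the opening paragraph of this section, these two propositions prove Theorem \ref{main}(1). They also prove the converse in (2) when $\gh(\cS)=0$.

\subsection{Reduced Kuranishi spaces}
The Bott connection on $\cD^{1,0}=T_\C M/E_0$ defines an elliptic complex $C^\infty(\Lambda^\bullet E_0^*\otimes\cD^{1,0})$ with differential $\bar D$. Its harmonic forms are $\T$-invariant, again by Cartan's formula. For any subbundle $E$ near $E_0$, let $\mu(E)$ be the map whose graph is $E$. Let $N(E):\Lambda^2E\to T_\C M/E$ be the tensor induced by the Lie bracket. In terms of $\mu=\mu(E)$ it equals $\bar D\mu+q(\mu)$, where $q$ is a sum of quadratic and cubic terms in the $1$-jet of $\mu$.

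The next lemma is Kuranishi's gauge fixing \cite{Kur71}. It also shows that neighborhoods in the Kuranishi space, as used in \cite{BHT21}, lead to the same notions of stability as ours.

\begin{lemma}\label{gauge}
Let $E_j\to E_0$ be subbundles, not necessarily involutive. There are diffeomorphisms $f_j\to{\rm id}$ such that the following hold for large $j$. We have $\bar D^*\mu(f_j^*E_j)=0$. If $E_j$ is $\T$-invariant, then $f_j$ is $\T$-equivariant. If $E_j$ is involutive, then $f_j^*E_j$ is $\T$-invariant.
\end{lemma}

\begin{proof}
For a section $X$ of $\cD^{1,0}$ put $f_X(x)=\exp^g_x(X+\bar X)$. At $E=E_0$ and $X=0$, the operator $X\mapsto\bar D^*\mu(f_X^*E)$ has linearization $-\bar D^*\bar D$. This is an isomorphism between the orthogonal complements of $\ker\bar D$ in $C^{2,1/2}$ and in $C^{0,1/2}$. The implicit function theorem gives unique small zeros $X_j\perp\ker\bar D$. By Schauder estimates they are smooth and tend to $0$ in $C^\infty$. Uniqueness gives equivariance.

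Suppose that $E_j$ is involutive. Put $\mu=\mu(f_j^*E_j)$, and put $\nu=a^*\mu-\mu$ for $a\in\T$. Then $\nu$ is coclosed and has no harmonic part. So
\[
\|\nu\|_1\le C\|\bar D\nu\|=C\|q(a^*\mu)-q(\mu)\|\le o(1)\|\nu\|_1
\]
uniformly in $a$, and $\nu=0$ for large $j$.
\end{proof}

The $\T$-invariant subbundles containing $\xi$ are the graphs of basic $(0,1)$-forms $\phi$ with values in $\cD^{1,0}$. For these $N=\bar\partial\phi+\frac12[\phi,\phi]$ and $\bar D^*\phi=\bar\partial^*\phi$. We recall the construction of $K_B$ from \cite{EN89}, writing $G$ and $\Pi$ for the basic Green operator and harmonic projection. For small harmonic $t$ the equation
\begin{equation}\label{kur}
\phi(t)=t-\tfrac12\bar\partial^*G[\phi(t),\phi(t)]
\end{equation}
has a unique small solution. It is smooth and depends holomorphically on $t$. The space $K_B$ is the germ defined by the components of $\Psi(t)=\Pi[\phi(t),\phi(t)]$. The graph $E(t)$ of $\phi(t)$ is involutive exactly when $\Psi(t)=0$.

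The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
If $K_B$ is reduced and the polarization persists, then every Riemannian transverse holomorphic flow near $E_0$ is Sasakian.
\end{proposition}

\begin{proof}
Suppose that $E_j\to E_0$ are Riemannian and not Sasakian. By Lemma \ref{gauge} we may assume that they are $\T$-invariant. Averaging the pairs of Proposition \ref{key} over $\T$ gives invariant admissible pairs with $\beta_j\to\eta$. By Proposition \ref{average} we have $r_j=\|\tau_j\|\ne0$, so $n\geq2$. Also $r_j\to0$. By Proposition \ref{key} we may assume that $\tau_j/r_j\to\sigma$, where $0\ne\sigma\in Z^2(E_0)$.

\emph{Step 1: an almost integrable structure on $\cF_\xi$.} Put $H_j=\ker\beta_j\subset E_j$ and $E_j'=\C\xi\oplus H_j$. Choose invariant sections $w_j\to\xi$ of $E_j$ with $\beta_j(w_j)=1$. For sections $v,v'$ of $H_j$, admissibility gives
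\begin{equation}\label{bracket}
[v,v']\equiv-\bar\tau_j(v,v')\,w_j\mod H_j .
\end{equation}
Since $\xi$ preserves $H_j$ and $w_j-\xi\to0$, we obtain $\|N(E_j')\|=o(r_j)$.

Choose invariant $1$-forms $\vartheta_j\to\eta$ with $\vartheta_j(\xi)=1$ and $\vartheta_j|_{H_j}=0$. By \eqref{bracket} the basic form $d\vartheta_j$ agrees on $E_j'$ with $r_j\gamma_j$, where
\[
\gamma_j=r_j^{-1}\vartheta_j(w_j)\,(\bar\tau_j-\vartheta_j\wedge i_\xi\bar\tau_j)\longrightarrow\bar\sigma .
\]
These properties of $E_j',\vartheta_j,\gamma_j$ are preserved by equivariant diffeomorphisms tending to the identity. By Lemma \ref{gauge} we may thus assume that $E_j'$ is the graph of a basic form $\phi_j$ with $\bar\partial^*\phi_j=0$.

Put $t_j=\Pi\phi_j$. Then
\[
\phi_j=t_j-\tfrac12\bar\partial^*G[\phi_j,\phi_j]+\bar\partial^*GN(E_j').
\]
Subtracting \eqref{kur} and absorbing the quadratic terms gives $\|\phi_j-\phi(t_j)\|_1=o(r_j)$. Since $\Pi[\phi_j,\phi_j]=2\Pi N(E'_j)$, we also get
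\begin{equation}\label{small}
|\Psi(t_j)|=o(r_j).
\end{equation}
The restriction of $d\vartheta_j-r_j\gamma_j$ to $E(t_j)$ is bounded pointwise by a constant times $|\phi_j-\phi(t_j)|$. So we can change $\gamma_j$ to a form $\gamma_j'$ such that $d\vartheta_j-r_j\gamma_j'\in F^1(E(t_j))$, with $\gamma_j'\to\bar\sigma$ in $L^2$ and $r_j\gamma_j'\to0$ uniformly.

\emph{Step 2: the use of reducedness.} For all small $t$, transport $d$ by $1+\phi(t)$ and compose with the orthogonal projection onto $F^2(E_0)$. This gives an operator $D_t$ on the $2$-forms of $F^2(E_0)$, which depends holomorphically on $t$. Formula \eqref{ext} with $D_t$ in place of $D_j$ extends $\sigma$ to a $2$-form $\sigma(t)\in F^2(E(t))$. This form is holomorphic in $t$, with values in a Sobolev space of high order. It is $\T$-invariant and killed by $i_\xi$, hence basic. Consider the holomorphic map
\[
e(t)=\Bigl(d\sigma(t),\ \int_M\eta\wedge\sigma(t)\wedge\omega^{n-1}\Bigr)\in L^2\oplus\C .
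\]
It vanishes on the zero set of $\Psi$ near $0$. Indeed, the first component vanishes by Proposition \ref{key}. The second then vanishes because $[\omega]_B$ has type $(1,1)$ for $E(t)$.

As $K_B$ is reduced, the composite of $e$ with any continuous linear functional lies in the ideal generated by the components of $\Psi$. By the uniform boundedness principle and \eqref{small},
\[
\|e(t_j)\|=O(|\Psi(t_j)|)=o(r_j).
\]
Now $(d\vartheta_j)^{n-1}-\omega^{n-1}$ is the differential of a bounded basic form. So Stokes' theorem gives $\int_M\eta\wedge\sigma(t_j)\wedge(d\vartheta_j)^{n-1}=o(r_j)$. Since $F^{n+1}(E(t_j))=0$, we conclude that
\begin{align*}
0&=\int_M\eta\wedge\sigma(t_j)\wedge(d\vartheta_j-r_j\gamma'_j)^{n-1}\\
&=-(n-1)\,r_j\int_M\eta\wedge\sigma\wedge\bar\sigma\wedge\omega^{n-2}+o(r_j).
\end{align*}
The last integral is a nonzero multiple of $\|\sigma\|^2$, a contradiction.
\end{proof}

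\subsection{An unstable fiber join}
We prove Theorem \ref{example}. The first task is to find a suitable base.

\begin{lemma}\label{base}
There are a family of projective fourfolds $B_a$, for $a$ near $0\in\C$, and integral $(1,1)$-classes $h,\lambda,\nu$ on $B_0$ with the following properties.
\begin{enumerate}
\item The class $h$ is ample, and has type $(1,1)$ on every small deformation of $B_0$.
\item On every small deformation of $B_0$ where $\lambda$ has type $(1,1)$, so does $\nu$.
\item There are $a_j\to0$ and real $\epsilon_j\to0$ such that on $B_{a_j}$ the class $\lambda+\epsilon_j\nu$ has type $(1,1)$, while $\nu$ does not.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the curve of genus $5$ with function field $\C(x,\sqrt{x\pm1},\sqrt{x\pm i})$, and let $p:C_a\to\Sigma$ be the double cover obtained by adjoining $\sqrt{x-a}$. Denote its involution by $\iota$, and the Galois group of $C_a$ over the $x$-line by $\Gamma=(\Z/2)^5$. The map $x\mapsto ix$ lifts to an automorphism $\varrho$ of $\Sigma$. Let $R$ be a curve of genus two and put
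\[
Y_a=C_a\times C_a\times\Sigma\times R.
\]
Regard the elements of $\Gamma$ as maps from the first factor to the second, and regard $p$ and $\varrho p$ as maps from the first factor to the third. For each of these maps $f$, with target the $k$th factor, put $Z_f=\{x_k=f(x_1),\ x_4=y_f\}$, where the points $y_f\in R$ are distinct. Let $B_a$ be the blow-up of $Y_a$ along these disjoint submanifolds. Let $h$ be a large multiple of the sum of the point classes of the four factors, minus the exceptional divisors.

By the stability of exceptional divisors and of blow-down maps \cite{Kod63,Hor76}, a small deformation of $B_0$ is the blow-up of a small deformation of $Y_0$ along small deformations of the $Z_f$. A small deformation of a product of curves of genus at least two is again a product. This gives (1). A submanifold near $Z_f$ is again a graph, and a null-homotopic holomorphic map of compact curves is constant. So each map $f$ deforms along with the curves.

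Homotopic nonconstant holomorphic maps between curves of genus at least two coincide, so all relations among the maps $f$ persist. Thus the first two factors remain a single curve $C'$ with an action of $\Gamma$. The third factor is $C'/\iota$. The deformations of $p$ and $\varrho p$ differ by an automorphism of $C'/\iota$ that normalizes $\Gamma/\iota$. This automorphism induces a M\"obius transformation of $C'/\Gamma=\C\PP^1$, which permutes the five branch points of $C'/\iota$ in the same way as $x\mapsto ix$. In a suitable coordinate these points are therefore $\infty,\pm1,\pm i$. Hence $C'=C_a$ for some small $a$.

Let $T_a$ be the elliptic curve $y^2=(x^2-1)(x-a)$. The curve $y^2=(x^2+1)(x-a)$ is isomorphic to $T_{-ia}$, and both are quotients of $C_a$. So the first two factors give a surjection from $B_a$, or from any small deformation of $B_0$ with $C'=C_a$, onto $T_a\times T_{-ia}$. It induces an injective morphism of Hodge structures on $H^2$.

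Write $T_0=\C/\Z[i]$ with coordinate $w$. Then $H^{1,0}(T_a)$ is spanned by the class of $dw+z(a)d\bar w$, where $z$ is holomorphic and $z(0)=0$. We have $z'(0)\ne0$, because the period map of the Legendre family is unramified. For $c\in\C$ consider the real class
\[
\lambda_c=[c\,dw_1\wedge d\bar w_2+\bar c\,d\bar w_1\wedge dw_2].
\]
Wedging with the holomorphic $2$-form shows that it has type $(1,1)$ exactly when $cz(a)+\bar cz(-ia)=0$. For $a\neq0$ and $c\neq 0$ this says
\[
\chi(a)=-c/\bar c,\qquad\text{where }\chi(a)=z(-ia)/z(a),\quad \chi(0)=-i.
\]
Let $\lambda$ and $\nu$ be the pullbacks of the integral classes $\lambda_{1+i}$ and $\lambda_1$.

The holomorphic function $\chi$ is not constant. Otherwise $\lambda_{1+i}$ would give isogenies of a fixed degree between $T_a$ and $T_{-ia}$ for all small $a$. The modular equation would then make $j(T_{-ia})$ integral over $\C[j(T_a)]$. This is impossible, since the first function has a pole at $a=i$ and the second does not.

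So for small $a$, each of $\lambda$ and $\nu$ has type $(1,1)$ exactly when $a=0$. This gives (2). Let $\epsilon_j\to0$ be real and nonzero. By the open mapping theorem there are nonzero $a_j\to0$ with $\chi(a_j)=-(1+\epsilon_j+i)/(1+\epsilon_j-i)$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
For large $m$ there are ample line bundles $L,L_2$ on $B_0$ with Chern classes $\lambda+mh$ and $\nu+mh$, and with $H^1(B_0,L)=0$. Put $L_1=L\otimes L_2$, and choose Hermitian metrics on $L_1,L_2$ with positive curvature forms $\Omega_1,\Omega_2$. The unit sphere bundle $M\subset L_1^*\oplus L_2^*$ is a fiber join in the sense of Yamazaki \cite{Yam99}. It is a regular Sasaki manifold of dimension $11$, with Reeb field $\xi_1+\xi_2$, where $\xi_k$ rotates $L_k^*$. Its quotient is the bundle of lines $X=\PP(L_1^*\oplus L_2^*)$, polarized by $\mathcal O(1)$.

We first show that the polarization persists. The section $\PP(L_1^*)$ has normal bundle $L$ and class $c_1(\mathcal O(1))-c_1(L_2)$. By Kodaira's stability theorems \cite{Kod63}, a small deformation of $X$ is a $\C\PP^1$-bundle over a small deformation $B'$ of $B_0$, and the section persists because $H^1(B_0,L)=0$. Its normal bundle shows that $\lambda$ has type $(1,1)$ on $B'$. By Lemma \ref{base} so does $c_1(L_2)$, and hence so does $c_1(\mathcal O(1))$.

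We now show instability. Identify the $B_a$ with $B_0$ as smooth manifolds, and give them K\"ahler metrics depending smoothly on $a$, with harmonic projections $\Pi_a$. Write $\Omega_k=\Pi_0\Omega_k+dd^cf_k$ and put
\[
\Omega_k(a)=\Pi_a\Omega_k+dd^c_af_k .
\]
These are the curvature forms of unitary connections on $L_k$ that tend to the Chern connections as $a\to0$. We have
\[
c_1(L_1)-(1-\epsilon_j)c_1(L_2)=\lambda+\epsilon_j\nu+m(1+\epsilon_j)h ,
\]
so on $B_{a_j}$ the curvatures satisfy $\Omega_1(a_j)^{0,2}=(1-\epsilon_j)\Omega_2(a_j)^{0,2}$.

Let $E_j$ be spanned by $\zeta_j=(1-\epsilon_j)\xi_1+\xi_2$, the $(0,1)$ vectors tangent to the fibers $S^3$, and the horizontal lift of $T^{0,1}B_{a_j}$. By the curvature identity, the vertical part of the bracket of two such lifts is a multiple of $\zeta_j$. Horizontal lifts and $\zeta_j$ commute with each other and preserve the CR structure of the fibers. So $E_j$ is involutive, and $E_j\to E_0$. The flow is isometric because $\zeta_j$ belongs to a torus action. By Theorem \ref{local} it is transverse K\"ahler for large $j$.

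Suppose that $E_j$ were Sasakian. Restricting the contact form to the unit circle bundle of $L_2^*$ would show that the Euler class of this bundle has type $(1,1)$ on $B_{a_j}$. This contradicts Lemma \ref{base}(3).
\end{proof}

\section{Transverse Holonomy and Joins}

\subsection{Proof of Theorem \ref{holonomy}}
For (1), let $\sigma\ne0$ be a parallel transverse $(2,0)$-form, and define $A$ by $g^T(AX,Y)=\re\sigma(X,Y)$. The endomorphism $A$ is parallel and skew, and it anticommutes with $J$. Hence
\[
J_t=e^{tA}Je^{-tA}=e^{2tA}J
\]
is a parallel orthogonal complex structure, and it defines a transverse K\"ahler structure on $\cF_\xi$. We have $J_tJ=-e^{2tA}$ and $JJ_t=-e^{-2tA}$. So for small $t\neq0$ the two structures do not commute, which means that $\omega$ is not of type $(1,1)$ for $J_t$. As $\omega$ is harmonic, its class is not of type $(1,1)$ either. These flows are therefore not Sasakian.

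For (2), the Gysin sequence shows that $c_1(\cD)_\R=0$ means $c_1(\cF_\xi)=k[\omega]_B$ for some real $k$. Suppose first that $k\ne0$, and let $E_j\to E_0$. The Lie derivative gives the line bundle $\Lambda^nE_j^\perp$ a flat partial connection along $E_j$. By the basic $\partial\bar\partial$-lemma, the one for $E_0$ extends to a connection with curvature $k'\omega$, where $k'\neq0$ is constant. Transport this connection to $\Lambda^nE_j^\perp$, and add a $1$-form $\gamma_j\to0$ so that it extends the partial connection along $E_j$. Its curvature $k'\omega+d\gamma_j$ then vanishes on $E_j$. Thus $\beta_j=(\eta+\gamma_j/k')|_{E_j}$ and $\tau_j=0$ form admissible pairs, and Proposition \ref{average} shows that $\cS$ is $\cS$-stable.

Now let $k=0$, so that $\cS$ is null. If $h^{0,2}_B=0$, Corollary \ref{h02} applies. Otherwise use the transverse Yau theorem \cite{ElK90} to replace $\cS$ by a transversely Ricci-flat Sasakian structure with the same $E_0$. By Bochner's formula its basic holomorphic $2$-forms are parallel, and (1) applies. \qed

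\subsection{Proof of Corollary \ref{join}}
A regular Sasaki $3$-manifold over an elliptic curve has $h^{0,2}_B=0$. So it is $\cS$-stable by Corollary \ref{h02}, although its first Betti number is $2$. A join of two such manifolds fibers over a product of elliptic curves. It is null with $h^{0,2}_B=1$, and so it is $\cS$-unstable by Theorem \ref{holonomy}. Indeed, it is one of the unstable nilmanifolds of \cite{Noz14}. \qed

\end{document}
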